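\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fx}{\mathfrak{x}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
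\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Rigid Non-Holonomic Modules over the Weyl Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_{n}$ be the $n$-th complex Weyl algebra. A holonomic $A_{n}$-module has finite length, and its self-extension groups are finite dimensional. We show that these two properties together do not characterize holonomic modules. For every $n\geq5$ we construct a simple $A_{n}$-module $M$ of Gelfand--Kirillov dimension $n+1$ with $\Ext^{i}(M,M)=0$ for all $i>0$. More generally, the category of finitely generated $A_{m}$-modules is equivalent, with all of its extension groups, to a Serre subcategory of $A_{5m+5}$-modules which contains no nonzero holonomic module. We deduce the existence of similar modules on a smooth projective surface, and over $\mathfrak{sl}_{n}$ for $n\geq6$.
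\end{abstract}

\maketitle
\tableofcontents{}

\section{Introduction}

Holonomic systems owe much of their usefulness to finiteness theorems. Let $A_{n}$ be the algebra of differential operators on complex affine $n$-space. By Bernstein's inequality, a nonzero finitely generated $A_{n}$-module has Gelfand--Kirillov dimension at least $n$, and it is called holonomic when equality holds. This condition on growth has two consequences which make no reference to a filtration: a holonomic module has finite length, and the extension groups between two holonomic modules are finite dimensional (see \cite{Bj}, chapter 1, and \cite{HTT}, chapter 3). One would like to know how far these implications can be reversed.

For the first of them, this is the problem of whether every simple module is holonomic, recorded by Bj\"{o}rk (\cite{Bj}, chapter 1, section 9). Stafford \cite{St} gave counterexamples for all $n\geq2$. Bernstein and Lunts \cite{BL} then found large families of them by studying generic operators, and Coutinho \cite{Co2} obtained others from derivations without invariant ideals. For recent examples over rational Cherednik algebras, see \cite{dSS}.

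Extension groups provide a finer test. Stafford showed in \cite{St} that, outside of the holonomic world, the group $\Ext^{1}$ between two simple modules can be infinite dimensional, and further results of this kind were proved by Coutinho in \cite{Co1}. In fact, a finitely generated module is holonomic as soon as all of its derived fibres are finite dimensional (\cite{HTT}, theorem 3.3.1). However, this criterion compares the module with the delta modules at all points of $\Aff^{n}$. To ask for a criterion which involves only the module itself, we make the

\begin{defn}
A finitely generated module $M$ is \emph{Ext-finite} if $\bigoplus_{i}\Ext^{i}(M,M)$ is finite dimensional. It is \emph{rigid} if $\Hom(M,M)=\CC$ and $\Ext^{i}(M,M)=0$ for all $i>0$.
\end{defn}

\begin{question}\label{q:main}
Is every Ext-finite $A_{n}$-module holonomic? Is this at least true for modules which are simple and rigid?
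\end{question}

The second half is Bj\"{o}rk's problem, with the strongest possible finiteness hypothesis on self-extensions added. I do not know a source in which a positive answer is stated as a conjecture, but there are reasons to look for one. It holds for $n=1$. Indeed, a non-holonomic $A_{1}$-module $M$ has positive rank, so that there is a nonzero map $\varphi:M\to A_{1}$, and the endomorphisms $x\mapsto\varphi(x)y$, for $y\in M$, span an infinite dimensional space. In addition, Kontsevich expects holonomic modules without self-extensions to be of geometric origin, in the sense that they are built from exponential connections by the standard operations (\cite{Ko}; see also the appendix to \cite{KBF}). A positive answer would make the holonomicity assumption superfluous for rigid modules.

The closest earlier result that I know of lies in the theory of the Fourier transform on an abelian variety, due to Laumon \cite{La}, Rothstein \cite{Ro}, and Polishchuk--Rothstein \cite{PR}. It is implicit there that, for an ample line bundle $L$, the module $\cD\otimes_{\cO}L$ is rigid. This can be transported to affine space by the method of Section \ref{sec:affine}, and so it already disposes of the first half of the question. But $\cD\otimes_{\cO}L$ is locally free over $\cD$ and has infinite length. The main point of this paper is to treat the second half.

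\begin{thm}\label{thm:simple}
Let $d\geq1$ and $n\geq5d$. Then there is a simple $A_{n}$-module $M$ such that
\[
\GK M=n+d\qquad\text{and}\qquad\Ext_{A_{n}}^{i}(M,M)=0\quad\text{for all }i>0.
\]
In particular, Question \ref{q:main} has a negative answer for every $n\geq5$.
\end{thm}

\begin{rem}
I have not been able to decide the question for $n=2,3,4$.
\end{rem}

We shall obtain this from a statement about entire categories of modules. Write $\fmod(W)$ for the category of finitely generated left modules over a noetherian algebra $W$, and put $A_{0}=\CC$.

\begin{thm}\label{thm:embedding}
Let $m,s\geq0$, let $W=A_{m}\otimes\CC[z_{1},\dots,z_{2s}]$, and let $n\geq5(m+s+1)$. Then there is an exact functor $\Phi:\fmod(W)\to\fmod(A_{n})$ with the following properties.

1) For all $M,N$ and all $i\geq0$, the map $\Ext_{W}^{i}(M,N)\to\Ext_{A_{n}}^{i}(\Phi M,\Phi N)$ is an isomorphism.

2) The assignment $M'\mapsto\Phi M'$ is a bijection from the submodules of $M$ to the submodules of $\Phi M$.

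3) If $M\neq0$, then $\GK\Phi M=n+1+\GK M$.
\end{thm}

Thus, for any holonomic module, there is a non-holonomic module over a larger Weyl algebra with the same lattice of submodules, and with the same extension groups between all of its subquotients. The first theorem is a special case:

\begin{proof}
(of Theorem \ref{thm:simple}) Take $m=d-1$ and $s=0$, and apply $\Phi$ to the $A_{m}$-module $\CC[x_{1},\dots,x_{m}]$. This module has dimension $m$, and it is simple and rigid (e.g., by Lemma \ref{lem:variable} below).
\end{proof}

The construction also gives results in two neighbouring settings.

\begin{thm}\label{thm:applications}
1) There is a smooth projective surface which carries a simple, rigid, non-holonomic coherent $\cD$-module.

2) For $n\geq6$ there is a simple Ext-finite module $M$ over $U(\mathfrak{sl}_{n})$ which is not holonomic; i.e., which satisfies $2\GK M>\GK(U(\mathfrak{sl}_{n})/\Ann M)$.
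\end{thm}

The dimension in 1) is the smallest possible, as simple $\cD$-modules on a curve are holonomic.

\subsection{Outline of the argument}

In Section \ref{sec:localization} we work on a power $X$ of the universal vector extension of an elliptic curve. This is a commutative algebraic group whose structure sheaf has the cohomology of a point. It carries a line bundle $\cL$ with a connection of constant, nonzero curvature. Let $U$ be the algebra generated by the Lie algebra of $X$, with commutators given by the opposite of this curvature. Then $\cL\otimes N$ is a $\cD_{X}$-module for any $U$-module $N$. Since $\cO_{X}$ has the cohomology of a point, this operation preserves extension groups. On the other hand, the characteristic variety of $\cL\otimes N$ is the product of $X$ with that of $N$, and so it is too large to be Lagrangian.

To control submodules, we choose an invariant vector field $\xi$ whose orbits are Zariski dense, and we consider only those $N$ on which $\xi$ acts locally nilpotently. The use of a derivation without invariant ideals to produce simple modules is an idea of Coutinho \cite{Co2}. The role of the curvature is to make $\xi$ one of a pair of Weyl generators in $U$, so that this restriction on $N$ introduces no new extension groups.

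In Section \ref{sec:affine} we move from $X$, which is not affine, to affine space. This is done with Jouanolou's device \cite{Jo} and Kashiwara's theorem. The number $5$ comes from the existence of an elliptic scroll in $\PP^{4}$. Section \ref{sec:applications} contains the proof of Theorem \ref{thm:applications}, and a variant of Question \ref{q:main} which does have a positive answer.

\subsection{Notation and conventions}

Everything is defined over $\CC$, and undecorated tensor products are taken over $\CC$. Varieties are smooth, irreducible and quasi-projective. Our reference for $\cD$-modules is \cite{HTT}. We write $\fmod(\cD_{X})$ for the category of coherent left $\cD_{X}$-modules, and submodules are always understood to be quasi-coherent. Extension groups may be computed either in $\fmod(\cD_{X})$ or in all sheaves of $\cD_{X}$-modules (\cite{HTT}, theorem 1.5.7). When $X$ is affine, we identify $\cD_{X}$-modules with modules over $\Gamma(X,\cD_{X})$.

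The \emph{defect} of a nonzero coherent $\cD_{X}$-module $\cM$, with characteristic variety $\Ch(\cM)$, is
\[
\dft(\cM)=\dim\Ch(\cM)-\dim X.
\]
So $\cM$ is holonomic iff its defect is $0$. For $X=\Aff^{n}$ we have $\dft(\cM)=\GK\cM-n$.

An exact functor $F$ between two categories of the form $\fmod(W)$ or $\fmod(\cD_{X})$ will be called a \emph{Serre embedding} if it satisfies:

\smallskip
(E1) $F$ induces isomorphisms $\Ext^{i}(M,N)\to\Ext^{i}(FM,FN)$ for all $M,N$ and $i\geq0$.

(E2) For each $M$, the functor $F$ induces a bijection between the submodules of $M$ and those of $FM$.
\smallskip

\noindent
The essential image of such a functor is closed under subquotients and extensions. A composition of Serre embeddings is a Serre embedding. To verify (E1), we shall use the

\begin{lem}\label{lem:free}
Let $F$ be an exact functor, as above, with source $\fmod(W)$. Suppose that, for every $N$, the map $N=\Hom(W,N)\to\Hom(FW,FN)$ is bijective, and $\Ext^{i}(FW,FN)=0$ for $i>0$. Then $F$ satisfies (E1).
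\end{lem}

\begin{proof}
Let $P_{\bullet}\to M$ be a resolution by free modules of finite rank. Then $FP_{\bullet}$ is a resolution of $FM$ by objects which are acyclic for $\Hom(-,FN)$, and the map of complexes $\Hom(P_{\bullet},N)\to\Hom(FP_{\bullet},FN)$ is an isomorphism.
\end{proof}

\section{\label{sec:localization}Localization on the Universal Vector Extension}

Fix an elliptic curve $E$. Extensions of $E$ by $\Ga$, in the category of commutative algebraic groups, are classified by the class of the underlying $\Ga$-torsor in $H^{1}(E,\cO_{E})\cong\CC$ (\cite{Se}, chapter VII). We let
\[
0\to\Ga\to G\xrightarrow{\pi}E\to0
\]
be the extension attached to a nonzero class $\epsilon$. This is the universal vector extension of $E$. Let $m$, $s$ and $W$ be as in Theorem \ref{thm:embedding}, and set
\[
g=m+s+1,\qquad X=G^{g}.
\]
The purpose of this section is to prove the analogue of that theorem with $X$ in place of affine space:

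\begin{thm}\label{thm:on-X}
There is a Serre embedding $\Theta:\fmod(W)\to\fmod(\cD_{X})$ such that $\dft(\Theta M)=1+\GK M$ for all $M\neq0$.
\end{thm}

We first establish three geometric facts about $X$, and then construct the functor.

\subsection{The geometry of $X$}

The first fact is well known (see \cite{La}, section 2.4). We give the argument, which is short in our case.

\begin{lem}\label{lem:acyclic}
We have $H^{0}(X,\cO_{X})=\CC$, and $H^{i}(X,\cO_{X})=0$ for $i>0$.
\end{lem}

\begin{proof}
By the K\"{u}nneth formula we may suppose $X=G$. The morphism $\pi$ is affine, and $\pi_{*}\cO_{G}$ is the union of the subsheaves $\cF_{k}$ of functions of degree $\leq k$ along the fibres. Put $\cF_{-1}=0$. Local fibre coordinates on $G$ differ by a \v{C}ech cocycle which represents $\epsilon$. Therefore $\cF_{k}/\cF_{k-1}=\cO_{E}$, and, by the binomial formula, $\cF_{k}/\cF_{k-2}$ is an extension of $\cO_{E}$ by $\cO_{E}$ with class $\pm k\epsilon$ for $k\geq1$.

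We claim that $H^{0}(\cF_{k})=\CC$, and that $H^{1}(\cF_{k})\to H^{1}(\cF_{k}/\cF_{k-1})$ is an isomorphism. This is clear for $k=0$. If it holds for $k-1$, then the boundary map
\[
H^{0}(\cF_{k}/\cF_{k-1})\to H^{1}(\cF_{k-1})\cong H^{1}(\cF_{k-1}/\cF_{k-2})
\]
takes $1$ to $\pm k\epsilon$, and so it is an isomorphism of one-dimensional spaces. The long exact sequence gives the claim for $k$. It also shows that $H^{1}(\cF_{k-1})\to H^{1}(\cF_{k})$ is zero. Now pass to the direct limit.
\end{proof}

Let $\fx$ be the Lie algebra of $X$, regarded as a space of commuting invariant vector fields. The tangent sheaf of $X$ is $\cO_{X}\otimes\fx$. By the lemma, all global differential forms on $X$ are invariant. Choose a line bundle $L$ of degree $1$ on $E$.

\begin{lem}\label{lem:curvature}
The line bundle $\pi^{*}L$ admits an algebraic connection. Its curvature is a nonzero invariant two-form on $G$.
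\end{lem}

\begin{proof}
The obstruction to the existence of a connection lies in $H^{1}(G,\Omega_{G}^{1})\cong H^{1}(G,\cO_{G})^{2}=0$. The curvature is a global two-form, hence invariant. If it vanished, then so would $c_{1}(\pi^{*}L)\in H^{2}(G,\CC)$. This is impossible, as $\pi$ is a homotopy equivalence and $\deg L\neq0$.
\end{proof}

Let $(\cL,\nabla)$ be the line bundle with connection on $X$ given by the exterior product of $m+1$ copies of $\pi^{*}L$ and $s$ copies of $(\cO_{G},d)$. For $v,w\in\fx$ we have
\begin{equation}\label{eq:curv}
[\nabla_{v},\nabla_{w}]=\omega(v,w),
\end{equation}
where $\omega$ is an alternating form of rank $2m+2$ on the $2g$-dimensional space $\fx$.

\begin{lem}\label{lem:dense}
There is a vector $\xi\in\fx$, not in the radical of $\omega$, such that $0$ and $\cO_{X}$ are the only coherent ideal sheaves preserved by $\xi$.
\end{lem}

\begin{proof}
The variety $E^{g}$ has only countably many abelian subvarieties, and $\fx$ is not a countable union of proper subspaces. So we may choose $\xi$ outside the radical of $\omega$, in such a way that its image in the Lie algebra of $E^{g}$ is tangent to no proper abelian subvariety.

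Let $H\subset X$ be the Zariski closure of $\exp(\CC\xi)$. This is a connected algebraic subgroup, and it maps onto $E^{g}$ by the choice of $\xi$. Thus $X/H$ is a quotient of $\Ga^{g}$, and in particular it is affine. By Lemma \ref{lem:acyclic} it has only constant functions, so $H=X$.

Now let $\mathcal{I}\neq\cO_{X}$ be an ideal preserved by $\xi$, and let $x$ be a point of its zero set $Z$. For any section $f$ of $\mathcal{I}$ near $x$, we have $(\xi^{k}f)(x)=0$ for all $k\geq0$. Hence $x+\exp(t\xi)\in Z$ for small $t$, and then for all $t$ by analytic continuation. Since this orbit is Zariski dense, $Z=X$ and $\mathcal{I}=0$.
\end{proof}

\subsection{The localization functor}

Let $U$ be the algebra generated by the vector space $\fx$, subject to the relations
\[
vw-wv=-\omega(v,w).
\]
Choose $\eta\in\fx$ with $\omega(\xi,\eta)=-1$, so that $[\xi,\eta]=1$ in $U$. On the $\omega$-orthogonal complement of $\CC\xi\oplus\CC\eta$, the form $\omega$ has rank $2m$ and a radical of dimension $2s$. Therefore
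\begin{equation}\label{eq:U}
U\cong A_{1}\otimes W,
\end{equation}
where the first factor is generated by $\xi$ and $\eta$. We filter $U$ by placing $\fx$ in degree one, so that $\gr U=\operatorname{Sym}(\fx)$.

\begin{defn}
For a $U$-module $N$, let $\Psi(N)$ be the $\cO_{X}$-module $\cL\otimes N$, on which an invariant vector field $v\in\fx$ acts by
\[
v\cdot(\sigma\otimes y)=\nabla_{v}\sigma\otimes y+\sigma\otimes vy.
\]
\end{defn}

These operators satisfy the Leibniz rule. They commute with each other, because the commutator \eqref{eq:curv} is cancelled by the one in $U$. As $\fx$ trivializes the tangent sheaf, $\Psi(N)$ is a $\cD_{X}$-module. The functor $\Psi$ is evidently exact.

\begin{prop}\label{prop:ext}
The functor $\Psi$ takes $\fmod(U)$ to $\fmod(\cD_{X})$ and satisfies (E1). For $N\neq0$ we have $\dft(\Psi N)=\GK N$.
\end{prop}

\begin{proof}
Choose a good filtration $F_{\bullet}N$, and filter $\Psi(N)$ by the sheaves $\cL\otimes F_{k}N$. The term $\nabla_{v}\sigma\otimes y$ does not raise the filtration degree. So the associated graded module is $\cL\otimes\gr N$, with the obvious action of $\gr\cD_{X}=\cO_{X}\otimes\operatorname{Sym}(\fx)$. It follows that $\Psi(N)$ is coherent, and that
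\[
\Ch(\Psi N)=X\times\Supp(\gr N)\subset X\times\fx^{*}=T^{*}X.
\]
This gives the formula for the defect.

Next, consider the map $\cD_{X}\otimes_{\cO_{X}}\cL\to\Psi(U)$ which takes $P\otimes\sigma$ to $P\cdot(\sigma\otimes1)$. By the above it is an isomorphism on associated graded modules, and hence an isomorphism. Since induction from $\cO_{X}$ to $\cD_{X}$ is exact, we obtain
\[
\Ext_{\cD_{X}}^{i}(\Psi U,\Psi N)=\Ext_{\cO_{X}}^{i}(\cL,\cL\otimes N)=H^{i}(X,\cO_{X})\otimes N.
\]
By Lemma \ref{lem:acyclic} this vanishes for $i>0$. For $i=0$ it is $N$, and the map $U\to N$ taking $1$ to $y$ is sent by $\Psi$ to the element $y$. Now Lemma \ref{lem:free} applies.
\end{proof}

The functor $\Psi$ does not satisfy (E2). For instance, $\Psi(U)$ has a delta module as a quotient. This is where the vector field $\xi$ is needed.

\begin{prop}\label{prop:sub}
Let $N$ be a $U$-module on which $\xi$ acts locally nilpotently. Then every $\cD_{X}$-submodule of $\Psi(N)$ is equal to $\Psi(N')$ for a unique $U$-submodule $N'\subset N$.
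\end{prop}

\begin{proof}
Let $\cN\subset\Psi(N)$ be a submodule, and put $\cK=\cL^{-1}\otimes_{\cO_{X}}\cN\subset\cO_{X}\otimes N$. Using the dual connection on $\cL^{-1}$, we see that $\cK$ is preserved by the operators
\[
\tilde{v}(f\otimes y)=v(f)\otimes y+f\otimes vy,\qquad v\in\fx.
\]
By Lemma \ref{lem:acyclic} we have $H^{0}(X,\cO_{X}\otimes N)=N$, and $\tilde{v}$ acts on this space as $v$. Thus $N':=H^{0}(X,\cK)$ is a $U$-submodule of $N$. We must show $\cK=\cO_{X}\otimes N'$; i.e., that $\cK$ is generated by its global sections. Uniqueness is then clear.

The module $N$ is the directed union of its finite dimensional $\xi$-stable subspaces $V$, so it is enough to show that each $\cK\cap(\cO_{X}\otimes V)$ is globally generated. Choose a complete flag $0=V_{0}\subset V_{1}\subset\dots\subset V_{r}=V$ with $\xi V_{i}\subset V_{i-1}$, and set $\cK_{i}=\cK\cap(\cO_{X}\otimes V_{i})$. Then $\cK_{i}/\cK_{i-1}$ is a coherent subsheaf of $\cO_{X}\otimes(V_{i}/V_{i-1})\cong\cO_{X}$. It is preserved by $\tilde{\xi}$, which acts on this quotient as the derivation $\xi$. By Lemma \ref{lem:dense}, it is either $0$ or $\cO_{X}$. Therefore $\cK_{r}$ is an iterated extension of copies of $\cO_{X}$. As $H^{1}(X,\cO_{X})=0$, it is a free $\cO_{X}$-module, and in particular it is globally generated.
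\end{proof}

We can now assemble these results.

\begin{proof}
(of Theorem \ref{thm:on-X}) Let $\xi$ and $\eta$ act on $\CC[t]$ as $d/dt$ and $t$, respectively. For $M\in\fmod(W)$, regard $\CC[t]\otimes M$ as a $U$-module via \eqref{eq:U}, and define
\[
\Theta(M)=\Psi(\CC[t]\otimes M).
\]
The functor $M\mapsto\CC[t]\otimes M$ is a Serre embedding by Lemma \ref{lem:variable}, and it raises Gelfand--Kirillov dimension by one. So (E1) and the formula for the defect follow from Proposition \ref{prop:ext}. Since $\xi$ acts locally nilpotently on $\CC[t]\otimes M$, (E2) follows from Proposition \ref{prop:sub}.
\end{proof}

\begin{example}\label{exa:surface}
Take $m=s=0$, so that $W=\CC$ and $X=G$. Then
\[
\cM=\Theta(\CC)=\pi^{*}L\otimes\CC[t]
\]
is a simple, rigid $\cD$-module of defect $1$ on the surface $G$.

It is instructive to see this module in classical terms. Write $E$ as $y^{2}=4x^{3}-g_{2}x-g_{3}$, with $x=\wp(z)$ and $y=\wp'(z)$. Then $G$ is the quotient of $\CC^{2}$, with coordinates $(z,w)$, by the lattice of periods and quasi-periods. Over the complement of the origin $o\in E$, a fibre coordinate is $u=\zeta(z)-w$. We may take $\eta=\partial_{u}$ and
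\[
\xi=y\partial_{x}+(6x^{2}-\tfrac{1}{2}g_{2})\partial_{y}-x\partial_{u}.
\]
If $\theta$ is the canonical section of $L=\cO_{E}(o)$, then $\nabla_{\xi}\theta=u\theta$ and $\nabla_{\eta}\theta=0$ define a connection on $\pi^{*}L$. So, on this open set, $\cM$ is the module of the single first order equation $\xi f=uf$.
\end{example}

\section{\label{sec:affine}Passage to Affine Space}

In this section we transfer the modules constructed above to the Weyl algebra. As $X$ has no nonconstant functions, it cannot be embedded in an affine space. We therefore replace it by an affine space bundle over $X$ whose total space is affine. The result is

\begin{thm}\label{thm:transfer}
For $n\geq5g$ there is a Serre embedding $\fmod(\cD_{X})\to\fmod(A_{n})$ which preserves the defect.
\end{thm}

Such a bundle exists over any quasi-projective variety, by \cite{Jo}. To obtain the stated bound, we make an explicit choice.

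\begin{lem}\label{lem:scroll}
There is a smooth closed subvariety $Y\subset\Aff^{5}$ and a morphism $Y\to G$ which is a Zariski locally trivial $\Aff^{1}$-bundle.
\end{lem}

\begin{proof}
We use the classical elliptic quintic scroll. Let $\cE$ be a stable bundle of rank $2$ and degree $5$ on $E$ (see \cite{At}). For any effective divisor $Z$ of degree $\leq2$, the bundle $\cE(-Z)$ is stable of positive degree, and so $H^{1}(\cE(-Z))=0$. Thus $h^{0}(\cE)=5$, and $H^{0}(\cE)\to H^{0}(\cE|_{Z})$ is onto. It follows that $\cO(1)$ embeds the ruled surface $\Sigma=\PP(\cE)$ in $\PP^{4}$, taking the fibres of $\Sigma\to E$ to lines.

The hyperplanes containing a given line form a plane in the dual $\PP^{4}$. So those which contain some fibre form a family of dimension at most $3$, and we may choose a hyperplane $H$ which contains none. Then $H\cap\Sigma$ meets each fibre in one reduced point, and hence is a section. Therefore $Y_{0}=\Sigma\setminus H$ is a Zariski locally trivial $\Aff^{1}$-bundle over $E$, and it is closed in $\PP^{4}\setminus H=\Aff^{4}$.

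Put $Y=Y_{0}\times_{E}G$. This is an $\Aff^{1}$-bundle over $G$. It is also a $\Ga$-torsor over the affine variety $Y_{0}$, and any such torsor is trivial. So $Y\cong Y_{0}\times\Aff^{1}$, which is closed in $\Aff^{5}$.
\end{proof}

\begin{proof}
(of Theorem \ref{thm:transfer}) Taking $g$-th powers in the lemma, we obtain an $\Aff^{g}$-bundle $\rho:Y^{g}\to X$ and a closed embedding $\iota:Y^{g}\to\Aff^{5g}\subset\Aff^{n}$. By Lemma \ref{lem:bundle}, the functor $\rho^{*}$ is a Serre embedding which preserves the defect.

By Kashiwara's theorem, the direct image $\int_{\iota}$ is an exact equivalence onto the category of coherent modules supported on $Y^{g}$, and it is fully faithful on bounded derived categories (\cite{HTT}, theorem 1.6.1 and corollary 1.6.2). The condition on the support passes to submodules, so $\int_{\iota}$ is a Serre embedding. It raises the dimension of the characteristic variety by the codimension of $\iota$ (\cite{HTT}, lemma 2.3.5); i.e., it preserves the defect. So $\int_{\iota}\circ\rho^{*}$ is the required functor.
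\end{proof}

\begin{proof}
(of Theorem \ref{thm:embedding}) Let $\Phi$ be the composition of the functors in Theorems \ref{thm:on-X} and \ref{thm:transfer}. It is a Serre embedding, which gives 1) and 2). For $M\neq0$ we have
\[
\GK\Phi M-n=\dft(\Theta M)=1+\GK M,
\]
which is 3).
\end{proof}

\section{\label{sec:applications}Applications and a Complement}

Here we prove the two parts of Theorem \ref{thm:applications}, starting from the module of Example \ref{exa:surface}. We finish by explaining how the hypothesis of Question \ref{q:main} can be strengthened so that it does imply holonomicity.

\subsection{A projective surface}

Let $S\to E$ be the ruled surface obtained from $G$ by adding a section at infinity, and let $j:G\to S$ be the inclusion. The direct image of a non-holonomic module under an open embedding is usually not coherent. In our case the curvature of $\cL$ prevents this.

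\begin{prop}\label{prop:surface}
Let $\cM$ be as in Example \ref{exa:surface}. Then $j_{*}\cM$ is a coherent, simple, rigid $\cD_{S}$-module of defect $1$.
\end{prop}

\begin{proof}
We start with a local computation. Let $V\subset E$ be an affine open set over which $L$ has a basis $e$ and the torsor $G$ is trivial, and let $u$ be the fibre coordinate. The field $\partial_{u}$ is invariant, so it commutes with $\xi$. Hence
\[
\xi=\partial+a\partial_{u},\qquad a\in\cO(V),
\]
where $\partial$ is an invariant vector field on $E$. It is nonzero by Lemma \ref{lem:dense}. The bundle $\pi^{*}L$ has a tautological connection along the fibres of $\pi$, and $\nabla_{\partial_{u}}$ differs from it by a global function on $G$; i.e., by a constant. So, if we write $\nabla_{\xi}e=ce$, then $\partial_{u}(c)=\omega(\partial_{u},\xi)$ is a nonzero constant $\kappa$. Thus $c=\kappa u+c_{0}$ with $c_{0}\in\cO(V)$.

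Now work on the chart $V\times\Aff^{1}\subset S$ with fibre coordinate $\tau=u^{-1}$. There $\xi=\partial-a\tau^{2}\partial_{\tau}$ is regular. The module $\cM$ is a quotient of $\Psi(U)$, so it is generated over $\pi^{-1}(V)$ by $e\otimes1$. Therefore $j_{*}\cM$ is generated on our chart by the sections $\mu_{k}=\tau^{-k}e\otimes1$, for $k\in\mathbb{Z}$. We have
\[
\tau\mu_{k}=\mu_{k-1},\qquad\xi\mu_{k}=\kappa\mu_{k+1}+(c_{0}+ka\tau)\mu_{k}.
\]
Since $\kappa\neq0$, any one of the $\mu_{k}$ generates. In particular $j_{*}\cM$ is coherent.

Let $\cN\subset j_{*}\cM$ be a nonzero submodule. Its restriction to $G$ is nonzero, and so equals $\cM$. On each of the above charts, $\cN$ then contains $\mu_{k}$ for $k\ll0$. Hence $\cN=j_{*}\cM$, which proves simplicity.

The morphism $j$ is affine, so $Rj_{*}\cM=j_{*}\cM$. By adjunction,
\[
\Ext_{\cD_{S}}^{i}(j_{*}\cM,j_{*}\cM)=\Ext_{\cD_{G}}^{i}(\cM,\cM),
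\]
and $j_{*}\cM$ is rigid. Finally, the part of $\Ch(j_{*}\cM)$ over $G$ has dimension $3$. So $\Ch(j_{*}\cM)$ is a proper closed subset of the fourfold $T^{*}S$, of dimension exactly $3$.
\end{proof}

This proves the first part of Theorem \ref{thm:applications}.

\subsection{Enveloping algebras}

We now combine this with the localization theorem of Beilinson and Bernstein \cite{BB}.

\begin{proof}
(of Theorem \ref{thm:applications}, part 2) Put $\mathfrak{g}=\mathfrak{sl}_{n}$ and $\PP=\PP^{n-1}$. Since $n-1\geq5$, the surface $S$ admits a closed embedding into $\PP$. Let $\cP$ be the direct image of $j_{*}\cM$. By Proposition \ref{prop:surface} and Kashiwara's theorem, $\cP$ is simple and rigid, and $\dim\Ch(\cP)=n$. The variety $\PP$ is $\cD$-affine, and $U(\mathfrak{g})\to\Gamma(\PP,\cD_{\PP})$ is onto. So $M=\Gamma(\PP,\cP)$ is a simple $\mathfrak{g}$-module, and
\[
\GK(U(\mathfrak{g})/\Ann M)\leq2(n-1).
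\]
The associated variety of $M$ is the image of $\Ch(\cP)$ under the moment map $T^{*}\PP\to\mathfrak{g}^{*}$ (\cite{BoBr}, section 1). This map is injective away from the zero section, which has dimension $n-1$. Therefore $\GK M=n$, and $M$ is not holonomic.

It remains to show that $M$ is Ext-finite. Let $q:\mathcal{B}\to\PP$ be the projection from the full flag variety, and let $U_{0}$ be the quotient of $U(\mathfrak{g})$ at the trivial central character. We have $M=\Gamma(\mathcal{B},q^{*}\cP)$, so that
\[
\Ext_{U_{0}}^{i}(M,M)=\Ext_{\cD_{\mathcal{B}}}^{i}(q^{*}\cP,q^{*}\cP)
\]
by \cite{BB}. By adjunction for the proper map $q$ and the projection formula (\cite{HTT}, corollaries 2.7.3 and 1.7.5), these groups are computed, up to a shift, by
\[
\RHom_{\cD_{\PP}}\Bigl(\cP\otimes_{\cO_{\PP}}^{L}\int_{q}\cO_{\mathcal{B}},\ \cP\Bigr).
\]
As $q$ is smooth and proper and $\PP$ is simply connected, the cohomology sheaves of $\int_{q}\cO_{\mathcal{B}}$ are trivial connections of finite rank. Since $\cP$ is rigid, $M$ is Ext-finite over $U_{0}$.

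Finally, $U(\mathfrak{g})$ is free over its center, which is a polynomial ring on $n-1$ generators that may be chosen to annihilate $M$. The Koszul complex on these generators gives $\Tor_{b}^{U(\mathfrak{g})}(U_{0},M)=M\otimes\Lambda^{b}\CC^{n-1}$. So the spectral sequence
\[
\Ext_{U_{0}}^{a}(\Tor_{b}^{U(\mathfrak{g})}(U_{0},M),M)\Rightarrow\Ext_{U(\mathfrak{g})}^{a+b}(M,M)
\]
has finite total dimension, and the result follows.
\end{proof}

\subsection{Twisted self-extensions}

Let $y_{1},\dots,y_{2n}$ be the standard generators of $A_{n}$. For $v\in\CC^{2n}$, let $M^{v}$ be the twist of $M$ by the automorphism $y_{i}\mapsto y_{i}+v_{i}$. The following is a formal consequence of the criterion by derived fibres which was recalled in the introduction. Theorem \ref{thm:simple} shows that it is not enough to take $v=0$ in it.

\begin{prop}
A finitely generated $A_{n}$-module $M$ is holonomic iff $\bigoplus_{i}\Ext^{i}(M,M^{v})$ is finite dimensional for every $v\in\CC^{2n}$.
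\end{prop}

\begin{proof}
The condition is necessary, since $M^{v}$ is holonomic if $M$ is. For the converse, suppose $M\neq0$, and consider
\[
K=\RHom_{A_{n}}(M,A_{n})\otimes M.
\]
This is a bounded complex over $A_{n}^{op}\otimes A_{n}$, with finitely generated cohomology. The elements $p_{i}=1\otimes y_{i}-y_{i}\otimes1$ commute, and so they span a Lagrangian subspace in the space of generators. Thus we may identify $A_{n}^{op}\otimes A_{n}$ with the algebra of differential operators on $\Aff^{2n}$, in such a way that the $p_{i}$ are the coordinate functions. The Koszul complex on the $p_{i}$ resolves the diagonal bimodule. Therefore
\[
\RHom(M,M^{v})=\RHom(M,A_{n})\otimes_{A_{n}}^{L}M^{v}
\]
is the Koszul complex of the elements $p_{i}+v_{i}$ acting on $K$; i.e., it is the derived fibre of $K$ at $-v$. By \cite{HTT}, theorem 3.3.1, a coherent complex whose derived fibres are all finite dimensional has holonomic cohomology. Choose $i$ with $\Ext^{i}(M,A_{n})\neq0$. Then Bernstein's inequality gives
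\[
2n=\GK(\Ext^{i}(M,A_{n})\otimes M)\geq n+\GK M,
\]
so that $M$ is holonomic.
\end{proof}

\section{Appendix}

We record two standard facts about pullback along affine spaces. They are often stated for holonomic modules only, so we include the proofs.

\begin{lem}\label{lem:variable}
Let $W$ be a noetherian $\CC$-algebra, and let $A_{1}=\CC\langle t,\partial_{t}\rangle$. Then $M\mapsto\CC[t]\otimes M$ is a Serre embedding $\fmod(W)\to\fmod(A_{1}\otimes W)$.
\end{lem}

\begin{proof}
The module $\CC[t]\otimes W$ is the cokernel of the injective map $A_{1}\otimes W\to A_{1}\otimes W$ given by right multiplication by $\partial_{t}$. Hence $\Ext^{\bullet}(\CC[t]\otimes W,\CC[t]\otimes N)$ is the cohomology of
\[
\CC[t]\otimes N\xrightarrow{\partial_{t}}\CC[t]\otimes N,
\]
which is $N$ in degree $0$ and vanishes otherwise. So (E1) follows from Lemma \ref{lem:free}.

For (E2), let $Q\subset\CC[t]\otimes M$ be a submodule, and put $M'=\{y\in M\mid1\otimes y\in Q\}$. Then $\CC[t]\otimes M'\subset Q$. If $\sum_{i\leq k}t^{i}\otimes y_{i}\in Q$, then applying $\partial_{t}^{k}$ shows that $y_{k}\in M'$. Subtracting $t^{k}\otimes y_{k}$ and using induction on $k$, we obtain $Q=\CC[t]\otimes M'$.
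\end{proof}

\begin{lem}\label{lem:bundle}
Let $\rho:Z'\to Z$ be a morphism of varieties which, Zariski locally on $Z$, is the projection from $Z\times\Aff^{r}$. Then $\rho^{*}:\fmod(\cD_{Z})\to\fmod(\cD_{Z'})$ is a Serre embedding which preserves the defect.
\end{lem}

\begin{proof}
First suppose that $Z$ is affine and $Z'=Z\times\Aff^{r}$. Then $\rho^{*}$ is the functor $M\mapsto\CC[t_{1},\dots,t_{r}]\otimes M$, and we may apply the previous lemma $r$ times. The characteristic variety of $\rho^{*}M$ is the product of $\Ch(M)$ with the zero section of $T^{*}\Aff^{r}$, so the defect is unchanged.

In general, cover $Z$ by finitely many affine open sets over which $\rho$ is trivial. Their intersections are open sets of the same kind. The assertion about the defect is local. A submodule of $\rho^{*}\cM$ descends uniquely over each of these open sets, and so it descends over $Z$; this gives (E2). The functor $\rho^{*}$ is exact on all sheaves of $\cD_{Z}$-modules, and it commutes with extension by zero from open sets. It is therefore compatible with the Mayer--Vietoris sequences for extension groups. So (E1) follows from the five lemma, by induction on the number of sets in the cover.
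\end{proof}

\end{document}
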